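\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\LH}{\mathfrak{L}(\mathcal{H})}
\newcommand{\DL}{\mathrm{dom}\,\mathcal{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}

\title{On quantum dynamical semigroups with free domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holevo showed that the domain of the generator of a quantum dynamical
semigroup may contain no $*$-algebra except the scalars. We prove that the
domain may be free, in the sense that it generates its own universal
$C^*$-algebra. The product of two of its nonscalar elements then never belongs
to it. In Section \ref{s1} we obtain a standard semigroup with this property
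by a singular perturbation of the shift. In Section \ref{s2} we show that a
free domain occurs, and is generic, for every cocycle conjugacy class of the
minimal dilation, with the one necessary exception of automorphisms.
\end{abstract}

\section{Introduction. Free domains}

Throughout, $\cH$ is a separable infinite dimensional Hilbert space and $\LH$
is the algebra of its bounded operators. By a dynamical semigroup we mean a
semigroup $T_t$, $t\ge0$, of normal completely positive (CP) contractions of
$\LH$, with $T_0=\mathrm{Id}$ and with weakly continuous orbits. If $T_t$ is
unital, the domain of its generator $\mathcal{L}$ is the operator system
\begin{equation}
\DL=\Big\{X\in\LH:\ \sup_{t>0}t^{-1}\Vert T_t[X]-X\Vert<\infty\Big\},
\label{dom}
\end{equation}
see Lemma 1 in \cite{arv}. Arveson \cite{arv} proved that the \textit{domain
algebra}
\[
\mathcal{A}=\{X\in\DL:\ X^*X,\,XX^*\in\DL\}
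\]
is the largest $*$-algebra in $\DL$, and that it need not be strongly dense.
His question whether it can reduce to the scalars was answered by Holevo
\cite[Theorem 2]{hol}. For the left shift on $L^2(\mathbb{R}_+)$ with rebound
from $0$ to a nondegenerate density operator $\Omega$, one has
$\mathcal{A}=\mathbb{C}\cdot I$. A commutative counterpart is the Laplacian on
the Sierpi\'nski gasket, whose domain contains the square of none of its
nonconstant elements \cite{bst}.

Holevo's semigroup uses one particular kind of noise, and its domain still has
nontrivial nonselfadjoint subalgebras. Indeed, if
$\varphi,\psi\in C_c^\infty(0,\infty)$ and
$\langle\psi|\Omega|\varphi\rangle=\langle\psi|\varphi\rangle=0$, then
$X=|\varphi\rangle\langle\psi|$ is in the domain and $X^2=0$. Our aim is to
exclude all multiplicative relations in the domain, and to do so for an
arbitrary noise.

Let $q$ be a complex polynomial in $m$ noncommuting variables and let
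$\bX=(X_1,\dots,X_m)$ be a tuple in $\LH$. Write
$\Phi[\bX]=(\Phi[X_1],\dots,\Phi[X_m])$ and
\begin{equation}
N(q,\bX)=\sup_\Phi\Vert q(\Phi[\bX])\Vert, \label{N}
\end{equation}
where $\Phi$ runs over the unital CP maps from $\LH$ to the operators on an
arbitrary Hilbert space. Clearly $\Vert q(\bX)\Vert\le N(q,\bX)$. We call the
domain \textit{free} if
\begin{equation}
\Vert q(\bX)\Vert=N(q,\bX)\quad\mbox{for all $q$ and all tuples $\bX$ in }\DL.
\label{free}
\end{equation}
By Arveson's extension theorem, this means that every unital CP map from $\DL$
to the operators on a Hilbert space extends to a $*$-homomorphism of
$C^*(\DL)$. In other words, $C^*(\DL)$ is the universal $C^*$-algebra of the
operator system $\DL$ in the sense of Kirchberg and Wassermann \cite{kw}. Thus
a free domain satisfies only those $C^*$-algebraic relations which its linear
structure and matrix order force on it. The following two statements are proved
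at the end of this section.

\begin{proposition}\label{p1}
Let $\DL$ be free. If $X_1,\dots,X_m\in\DL$ are selfadjoint, the operators
$I,X_1,\dots,X_m$ are linearly independent, and $\deg q\ge2$, then
$q(\bX)\notin\DL$. In particular, $X,Y,XY\in\DL$ is possible only if $X$ or $Y$
is scalar, and $\mathcal{A}=\mathbb{C}\cdot I$.
\end{proposition}

\begin{lemma}\label{l1}
In (\ref{N}) it suffices to take normal maps with values in matrix algebras.
\end{lemma}

In Section \ref{s1} we construct a semigroup with free domain which, like
Holevo's, is standard. The state after the rebound now depends on an internal
degree of freedom. Such boundary conditions are familiar from Powers' CP-flows
\cite{pow} and from the reinsertion maps of \cite{shw}.

Section \ref{s2} contains the main result, Theorem \ref{t2}. The noise of a
unital dynamical semigroup is described by the cocycle conjugacy class of its
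minimal dilation, or equivalently by its product system \cite{bhat,book}. There
are uncountably many such classes \cite{tsi}. It is known that every nontrivial
class arises from a semigroup which does not consist of endomorphisms, see
\cite{ske}. We show that every nontrivial class arises from a semigroup with
free domain, and that this behaviour is generic. The Baire category argument is
in the spirit of the study of typical Hilbert space operators \cite{em}.

\medskip
\textit{Proof of Proposition \ref{p1}.} Suppose that $Y=q(\bX)\in\DL$. Applying
(\ref{free}) to the polynomial $q(x)-y$ and the tuple $(\bX,Y)$, we get
$q(\Phi[\bX])=\Phi[Y]$ for every unital CP map $\Phi$. Choose hermitian
functionals $\rho_j$ on $\LH$ with $\rho_j(I)=0$ and $\rho_j(X_i)=\delta_{ij}$.
Write $\rho_j=\rho_j^+-\rho_j^-$ with positive $\rho_j^\pm$, and put
$c^{-1}=\sum_j(\rho_j^++\rho_j^-)(I)$. For hermitian $n\times n$ matrices $A_j$
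and small real $s$, the map
\[
\Phi_s[X]=\sum_j\big(\rho_j^+(X)(cI+sA_j)+\rho_j^-(X)(cI-sA_j)\big)
\]
is unital and CP, and $\Phi_s[X_j]=x_jI+sA_j$ for some constants $x_j$. Since
$\Phi_s[Y]$ is affine in $s$, the homogeneous part of $q$ of top degree
vanishes at $(A_1,\dots,A_m)$. It therefore vanishes on all tuples of matrices
of all sizes. This is impossible for a nonzero polynomial, as one sees by
substituting the creation operators of a truncated full Fock space.

Two nonscalar elements of $\DL$ are polynomials of degree one in a suitable
tuple $\bX$ as above. Their product has degree two, which gives the last
assertion. $\square$

\medskip
\textit{Proof of Lemma \ref{l1}.} The finite dimensional compressions of $\Phi$
converge to it pointwise in the strong topology, and the norm is strongly lower
semicontinuous. So we may assume that $\Phi$ takes values in $M_n$. CP maps
into $M_n$ correspond to positive functionals on $M_n(\LH)$, among which the
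normal ones are weak$^*$ dense. Hence $\Phi$ is a pointwise limit of normal CP
maps $\Psi$, and then also of the unital maps
$\Psi[I]^{-1/2}\Psi[\,\cdot\,]\Psi[I]^{-1/2}$. $\square$

\section{A standard semigroup with free domain}
\label{s1}

Let $W_t=\exp(-Kt)$ be a strongly continuous contraction semigroup on $\cH$,
and let $L_j$ be operators on $\mathrm{dom}\,K$ with
$\sum_j\Vert L_j\psi\Vert^2\le2\,\mathrm{Re}\langle\psi|K\psi\rangle$. The
backward master equation with the coefficients $K,L_j$ has a minimal solution
$T_t$. It is a dynamical semigroup, and for $\varphi,\psi\in\mathrm{dom}\,K$ it
satisfies
\begin{equation}
\langle\varphi|T_t[X]|\psi\rangle=\langle W_t\varphi|X|W_t\psi\rangle+
\int_0^t\sum_j\langle L_jW_s\varphi|T_{t-s}[X]|L_jW_s\psi\rangle\,ds,
\label{mme}
\end{equation}
see \cite{chf} and the Appendix of \cite{hol9}. As in \cite{hol}, such
semigroups are called \textit{standard}.

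Take $\cH=L^2(\mathbb{R}_+;\cN)$ with $\cN=\bigoplus_{k\ge1}\cN_k$, where the
spaces $\cN_k$ are finite dimensional and each positive dimension occurs
infinitely often. Let $p_k$ be the projection onto
$L^2(\mathbb{R}_+;\cN_1\oplus\dots\oplus\cN_k)$.

The normal unital CP maps $\Psi:\LH\to M_n$ form a norm separable set. Each of
them is the norm limit of the maps
$X\mapsto\Psi[p_kXp_k]+\omega(X)\Psi[I-p_k]$, where $\omega$ is a normal state
supported by $p_1$. We can therefore choose normal unital CP maps
$\Phi_k:\LH\to\mathfrak{L}(\cN_k)$ such that
\begin{equation}
\Phi_k[X]=\Phi_k[p_kXp_k], \label{tri}
\end{equation}
and such that for each $n$ the maps $\Phi_k$ with $\dim\cN_k=n$ are dense in
that set. Let $\Phi=\bigoplus_k\Phi_k$ have the Kraus form
$\Phi[X]=\sum_jV_j^*XV_j$, with $V_j:\cN\to\cH$. Put
\begin{equation}
K=-\frac{d}{dx},\qquad L_j\psi=V_j\psi(0),\qquad
\psi\in H^1(\mathbb{R}_+;\cN). \label{KL}
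\end{equation}
Then $W_t\psi(x)=\psi(x+t)$ and
$\sum_j\Vert L_j\psi\Vert^2=\Vert\psi(0)\Vert^2=2\,\mathrm{Re}\langle\psi|K\psi\rangle$.

\begin{theorem}\label{t1}
The standard semigroup with the coefficients (\ref{KL}) is unital, and its
domain is free.
\end{theorem}

\textit{Proof.} Equation (\ref{mme}) takes the form
\begin{equation}
T_t[X]=W_t^*XW_t+M_t[X], \label{ime}
\end{equation}
where $M_t[X]$ is multiplication by the operator function equal to
$\Phi[T_{t-x}[X]]$ for $x<t$ and to zero for $x\ge t$.

The positive operators $D_t=I-T_t[I]$ increase with $t$. By (\ref{ime}), $D_t$
is multiplication by $1_{x<t}\,\Phi[D_{t-x}]$. Let $\chi_\tau=I-W_\tau^*W_\tau$
be the projection onto the functions supported in $[0,\tau]$. Fix $k$ and
choose $\tau>0$ with $\Vert\Phi_l[\chi_\tau]\Vert\le1/2$ for all $l\le k$.

Assume that $p_kD_tp_k=0$, as is the case for $t=0$, and put
$d=\Vert p_kD_{t+\tau}p_k\Vert$. By (\ref{tri}), $\Phi_l[D_s]=0$ for $s\le t$
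and $l\le k$. Hence $p_kD_{t+\tau}p_k\le d\chi_\tau$, and by (\ref{tri}) again
\[
d\le\max_{l\le k}\Vert\Phi_l[D_{t+\tau}]\Vert\le d/2.
\]
Thus $d=0$. By induction $p_kD_tp_k=0$ for all $t$ and $k$, so $T_t$ is unital.

Define isometries $\iota_t:\cN\to\cH$ by $\iota_t\eta=t^{-1/2}1_{[0,t]}\eta$.
Since $W_t\iota_t=0$, for $X\in\DL$ equations (\ref{ime}) and (\ref{dom}) give
\[
\Vert X\iota_t-\iota_t\Phi[X]\Vert\le2\sup_{s\le t}\Vert T_s[X]-X\Vert\to0
\quad\mbox{as }t\to0.
\]
Consequently $\Vert q(\bX)\iota_t-\iota_tq(\Phi[\bX])\Vert\to0$ for every tuple
$\bX$ in $\DL$. Hence $\Vert q(\Phi_k[\bX])\Vert\le\Vert q(\bX)\Vert$ for all
$k$, and (\ref{free}) follows from Lemma \ref{l1} and the density of the maps
$\Phi_k$. $\square$

\section{Semigroups with a prescribed dilation}
\label{s2}

\subsection{Cocycles and dilations}

An $E_0$-semigroup is a unital dynamical semigroup of $*$-endomorphisms. Fix
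one, $\alpha$, on $\LH$. We use the following basic facts, see Chapter 2 of
\cite{book}. The space
\[
E_t=\{e\in\LH:\ \alpha_t(X)e=eX\mbox{ for all }X\}
\]
is a Hilbert space with $e^*f=\langle e|f\rangle I$. For any orthonormal basis
$e_i$ of $E_t$ one has $\alpha_t(X)=\sum_ie_iXe_i^*$. Multiplication identifies
$E_s\otimes E_t$ with $E_{s+t}$, and $E_s^*E_{s+t}\subseteq E_t$. Unless
$\alpha$ consists of automorphisms, $\dim E_t=\infty$ for all $t>0$.

On operators between spaces of the form $\ell\otimes\cH$ we let $\alpha_t$ act
entrywise. The map $t\mapsto\alpha_t(Y)$ is strongly continuous. Moreover, if a
bounded sequence $Y_n$ tends to $Y$ strongly, then
$\alpha_t(Y_n)\xi\to\alpha_t(Y)\xi$ uniformly for $t$ and $\xi$ in compact sets.
This holds because the preadjoint semigroup has norm continuous orbits.

Denote by $\cZ(\alpha)$ the set of \textit{isometric cocycles}, that is, of
families of isometries $v_t\in\LH$, $t\ge0$, such that $v_t$ and $v_t^*$ are
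strongly continuous and
\begin{equation}
v_0=I,\qquad v_{s+t}=\alpha_s(v_t)v_s. \label{coc}
\end{equation}
We give $\cZ(\alpha)$ the topology of convergence of $v_t\xi$ and $v_t^*\xi$
for each $\xi\in\cH$, uniformly on bounded time intervals. It is completely
metrizable, since all the defining conditions pass to limits. Every
$v\in\cZ(\alpha)$ defines a unital dynamical semigroup
\[
T^v_t[X]=v_t^*\alpha_t(X)v_t.
\]
The $E_0$-semigroups unitarily equivalent to $T^u$ for a cocycle $u$ of
unitaries are called \textit{cocycle conjugate} to $\alpha$.

A \textit{dilation} of a unital dynamical semigroup $T$ is an $E_0$-semigroup
$\beta$ on some $\mathfrak{L}(\hat{\cH})$, together with an isometry
$J:\cH\to\hat{\cH}$, such that $J^*\beta_t(Y)J=T_t[J^*YJ]$ for all $Y$. It is
\textit{minimal} if no proper closed subspace containing $J\cH$ is invariant
under all the operators $\beta_t(JXJ^*)$. By Bhat's theorem \cite{bhat}, a
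minimal dilation exists and is unique up to unitary equivalence.

Every $T$ with a dilation cocycle conjugate to $\alpha$ has the form $T^v$.
Indeed, if $\beta=T^u$, then $J^*\beta_t(JJ^*)J=I$ gives
$\alpha_t(JJ^*)u_tJ=u_tJ$. It follows that $v_t=\alpha_t(J)^*u_tJ$ is an
isometric cocycle, and $T=T^v$.

\begin{theorem}\label{t2}
Suppose that $\alpha$ does not consist of automorphisms. Then for all $v$ in a
dense $G_\delta$ subset of $\cZ(\alpha)$ the semigroup $T=T^v$ has the
following properties:
\begin{enumerate}
\item[(i)] its minimal dilation is cocycle conjugate to $\alpha$;
\item[(ii)] $\Vert q(T_t[\bX])\Vert=N(q,\bX)$ for every $t>0$, every polynomial
$q$ and every tuple $\bX$ in $\LH$;
\item[(iii)] its domain is free; in particular its domain algebra is
$\mathbb{C}\cdot I$.
\end{enumerate}
If $\alpha$ consists of automorphisms, then every unital dynamical semigroup
with the property (i) has a strongly dense domain algebra.
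\end{theorem}

The proof occupies the rest of this section. We call $v$ \textit{full at time
$t$} if the vectors $\alpha_t(X)v_t\xi$, with $X\in\LH$ and $\xi\in\cH$, span a
dense subspace. The first lemma is the usual inductive limit construction of a
dilation, cf. \cite{bs}, written in terms of cocycles.

\begin{lemma}\label{l2}
For every $v\in\cZ(\alpha)$ there are a unitary cocycle $u\in\cZ(\alpha)$ and
an isometry $J\in\LH$ such that $u_tJ=\alpha_t(J)v_t$. If $v$ is full at all
positive integer times, then $(T^u,J)$ is the minimal dilation of $T^v$.
\end{lemma}

\textit{Proof.} Take a copy $\cH_s$ of $\cH$ for each $s\ge0$. By (\ref{coc}),
the isometries $\alpha_s(v_r):\cH_s\to\cH_{s+r}$ form an inductive system. Its
limit is separable and infinite dimensional, and we identify it with $\cH$. We
obtain isometries $J_s\in\LH$ with
\[
J_s=J_{s+r}\alpha_s(v_r),\qquad J_sJ_s^*\uparrow I.
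\]
The first relation shows that $J_s$ is strongly continuous in $s$, and that the
equations
\[
u_tJ_{t+s}=\alpha_t(J_s),\qquad s\ge0,
\]
consistently define an isometry $u_t$. It is unitary because
$\alpha_t(J_sJ_s^*)\uparrow I$. It is strongly continuous because
$u_tJ_r=\alpha_t(J_{r-t})$ for $t\le r$. It satisfies (\ref{coc}) because
\[
\alpha_s(u_t)u_sJ_{s+t+r}=\alpha_{s+t}(J_r)=u_{s+t}J_{s+t+r}.
\]

With $J=J_0$ we have $u_tJ=u_tJ_tv_t=\alpha_t(J)v_t$, so $(T^u,J)$ is a
dilation of $T^v$. Finally,
\[
T^u_t[JXJ^*]J\xi=J_t\alpha_t(X)v_t\xi.
\]
If $v$ is full at time $t$, these vectors span a dense subspace of $J_t\cH$.
Minimality follows. $\square$

\subsection{The range of a cocycle}

From now on $\dim E_t=\infty$ for $t>0$. Let $\fB_t$ be the set of isometries
$b:\ell^2\otimes\cH\to\cH$ with $\alpha_t(X)b=b(I\otimes X)$ for all $X$. They
correspond to orthonormal sequences in $E_t$, and $b$ is unitary when the
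sequence is a basis. Consider the following condition on $v\in\cZ(\alpha)$.

\medskip\noindent
$(U_t)$\quad For every projection $R$ on $\ell^2\otimes\cH$ there are
$b_k\in\fB_t$ such that $\Vert v_t^*b_k\xi\Vert\to\Vert R\xi\Vert$ for all
$\xi\in\ell^2\otimes\cH$.

\medskip\noindent
Since the maps $v_t^*b$ are contractions and the spaces are separable, it is
equivalent to require approximation on each finite set of vectors $\xi$.

\begin{lemma}\label{l3}
If $v$ satisfies $(U_{1/n})$ for all $n\ge1$, then $T^v$ has the properties
(ii) and (iii).
\end{lemma}

\textit{Proof.} We first show that $(U_t)$ holds for all $t>0$. Call $s>0$
\textit{good} if there are unit vectors $a_k\in E_s$ with
$\Vert v_s^*a_k\xi\Vert\to\Vert\xi\Vert$ for all $\xi\in\cH$. Taking $R=I$, we
see that $(U_s)$ implies that $s$ is good. For a unit vector $a\in E_s$ and
$b\in\fB_t$ we have
\[
ab\in\fB_{s+t},\qquad v_{s+t}^*ab=v_s^*a\,v_t^*b.
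\]
Hence, if $s$ is good, $(U_t)$ implies $(U_{s+t})$. In particular all positive
integers are good.

Next, if $r+s$ is good, then so is $s$. To see this, write a unit vector
$a\in E_{r+s}$ as $\sum_ic_ie_ia_i$, with $e_i$ orthonormal in $E_r$, unit
vectors $a_i\in E_s$, $c_i\ge0$ and $\sum_ic_i^2=1$. Then
\[
\Vert v_{r+s}^*a\xi\Vert^2\le\Vert\alpha_r(v_s^*)a\xi\Vert^2
=\sum_ic_i^2\Vert v_s^*a_i\xi\Vert^2.
\]
Thus for any finite set $F\subset\cH$ there is an $i$ with
\[
\sum_{\xi\in F}\big(\Vert\xi\Vert^2-\Vert v_s^*a_i\xi\Vert^2\big)\le
\sum_{\xi\in F}\big(\Vert\xi\Vert^2-\Vert v_{r+s}^*a\xi\Vert^2\big).
\]
So every $s>0$ is good. Writing $t=s+1/n$, we obtain $(U_t)$ for all $t>0$.

Now let $\Phi:\LH\to M_n$ be normal, unital and CP. Then
$\Phi[X]=W^*(I\otimes X)W$ for an isometry $W:\mathbb{C}^n\to\ell^2\otimes\cH$.
Apply $(U_t)$ to $R=WW^*$ and put $W_k=v_t^*b_kW$. We have
$\Vert W_k\eta\Vert\to\Vert\eta\Vert$ for all $\eta$, and therefore
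$(I-v_tv_t^*)b_kW\to0$. Also $v_t^*b_k(I-R)\to0$ strongly. Hence
\[
T^v_t[X]W_k-W_k\Phi[X]=v_t^*\alpha_t(X)(v_tv_t^*-I)b_kW+
v_t^*b_k(I-R)(I\otimes X)W\to0
\]
for every $X\in\LH$. It follows that $q(T_t^v[\bX])W_k-W_kq(\Phi[\bX])\to0$,
and so $\Vert q(\Phi[\bX])\Vert\le\Vert q(T_t^v[\bX])\Vert$. By Lemma \ref{l1},
$N(q,\bX)\le\Vert q(T_t^v[\bX])\Vert$. The opposite inequality holds by
definition, which proves (ii).

If $\bX$ is a tuple in $\DL$, then $T^v_t[\bX]\to\bX$ in norm as $t\to0$. Thus
(ii) implies (\ref{free}), and Proposition \ref{p1} completes the proof of
(iii). $\square$

\subsection{Cocycles with absorption}

For a bounded operator $Z\ge0$ on $\cH$, let $c_t=c^Z_t$ be the solution of
\[
c_t=I-\int_0^t\alpha_s(Z)c_s\,ds
\]
given by the Dyson series, with strong integrals. It is norm continuous, and by
uniqueness of the solution it satisfies (\ref{coc}). It consists of
contractions, since
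\begin{equation}
\frac{d}{ds}\Vert c_s\xi\Vert^2=-\Vert\alpha_s(\sqrt{2Z})\,c_s\xi\Vert^2.
\label{loss}
\end{equation}
Dominated convergence in the Dyson series gives the following.

\medskip\noindent
$(C)$\quad If a bounded sequence $Z_n\ge0$ tends to $Z$ strongly, then
$c_t^{Z_n}\xi\to c_t^Z\xi$ and $(c_t^{Z_n})^*\xi\to(c_t^Z)^*\xi$, uniformly for
$t$ and $\xi$ in compact sets.

\medskip\noindent
Finally, if $\phi(s)$ is a continuous and piecewise $C^1$ vector function, then
differentiation of $c_s^*\phi(s)$ yields
\begin{equation}
\Vert c_t^*\phi(t)-\phi(0)\Vert\le
\int_0^t\Vert\phi'(s)-\alpha_s(Z)\phi(s)\Vert\,ds. \label{duh}
\end{equation}

We first imitate a given isometric cocycle by an absorption of finite rank.

\begin{lemma}\label{l4}
Let $v\in\cZ(\alpha)$ and let $J$ be an isometry with $J=\alpha_s(J)v_s$ for
all $s$. Given a finite set $G\subset\cH$ and $\tau,\varepsilon>0$, there is an
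operator $Z_0\ge0$ of finite rank such that $c=c^{Z_0}$ satisfies
\begin{equation}
\max_{s\le\tau}\Vert c_sJ\xi-J\xi\Vert<\varepsilon,\quad
\max_{s\le\tau}\Vert c_s^*\alpha_s(J)\xi-Jv_s^*\xi\Vert<\varepsilon,\qquad
\xi\in G. \label{app}
\end{equation}
\end{lemma}

\textit{Proof.} Put $p=JJ^*$. The hypothesis gives $p\le\alpha_s(p)$ and
$Jv_s^*=p\,\alpha_s(J)$. The projections $\alpha_s(I-p)$ thus decrease, and in
particular commute. For $Z=\lambda(I-p)$ we obtain
\[
c_s=c_s^*=\exp(-\lambda A_s),\qquad A_s=\int_0^s\alpha_r(I-p)\,dr.
\]
For $s>0$ the kernel of $A_s$ is $p\cH$, by continuity of the integrand at
$r=0$. Hence $c_sJ=J$, and $c_s\to p$ strongly as $\lambda\to\infty$.

The second difference in (\ref{app}) equals $c_s\eta_s$, where
$\eta_s=(I-p)\alpha_s(J)\xi$ is continuous and $\eta_0=0$. It is therefore small
on some interval $[0,s_1]$, whatever $\lambda$ is. On $[s_1,\tau]$ we have
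$\Vert c_s\eta_s\Vert\le\Vert c_{s_1}\eta_s\Vert$, which tends to zero uniformly
as $\lambda\to\infty$. So (\ref{app}) holds for large $\lambda$. By $(C)$ it
persists when $Z$ is replaced by a sufficiently large finite dimensional
compression. $\square$

\medskip
The next lemma is the main step. We add an absorption which is switched on only
while a basis vector of large index passes through a short time window. Such a
term is small in the strong topology, but it acts as a prescribed projection on
suitably chosen vectors.

\begin{lemma}\label{l5}
Let $Z_0\ge0$ have finite rank, let $R$ be a projection on $\ell^2\otimes\cH$,
let $F\subset\ell^2\otimes\cH$ be finite, and let $t,\varepsilon>0$. There is a
bounded sequence $Z_n\ge0$, $n\ge1$, tending to $Z_0$ strongly, such that for
every large $n$ some $b\in\fB_t$ satisfies
\[
\big|\,\Vert(c_t^{Z_n})^*b\xi\Vert-\Vert R\xi\Vert\,\big|<\varepsilon,\qquad
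\xi\in F.
\]
\end{lemma}

\textit{Proof.} We may assume that $\Vert\xi\Vert\le1$ on $F$. Put
$\delta=\varepsilon/20$ and make the following choices in turn.
\begin{itemize}
\item Take $r\in(0,t)$ with $r\Vert Z_0\Vert<\delta$, and a unitary
$b_0\in\fB_r$. Put $\sigma=t-r$,
\[
\Pi=b_0(I-R)b_0^*,\qquad\Psi=\{b_0R\xi,\ b_0(I-R)\xi:\ \xi\in F\}.
\]
\item Take $M>0$ with $\exp(-M)<\delta$. Then take $h\in(0,\sigma)$ such that
\begin{equation}
M\Vert(\alpha_x(\Pi)-\Pi)\psi\Vert<\delta,\qquad0\le x\le h,\quad\psi\in\Psi.
\label{h}
\end{equation}
Put $\mu=M/h$.
\item Take $\kappa>0$ with $\kappa<\min(h,\sigma-h)$ and
$\kappa(\mu+\Vert Z_0\Vert)<\delta$.
\item Take a unit vector $a\in E_{\sigma-\kappa}$ and orthonormal bases $g_k$ of
$E_\kappa$ and $f_j$ of $E_h$. Put $y_k=ag_k\in E_\sigma$.
\end{itemize}
The projections $Q_n=\sum_{j\le n}f_jf_j^*$ commute with $\alpha_h(\LH)$ and
increase to $I$. Hence the operators
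\[
Z_n=Z_0+\mu(I-Q_n)\alpha_h(\Pi)
\]
are positive, uniformly bounded, and tend to $Z_0$ strongly. Let $m(s)=\mu$ on
$[\sigma-h,\sigma]$ and $m(s)=0$ elsewhere. We claim that for $\psi\in\Psi$
\begin{equation}
\limsup_{n\to\infty}\limsup_{k\to\infty}\int_0^t
\Vert\alpha_s(Z_n)y_k\psi-m(s)y_k\Pi\psi\Vert\,ds\le7\delta. \label{claim}
\end{equation}
All the integrands below are uniformly bounded, so pointwise convergence in $s$
suffices. For $s<\sigma-\kappa$ we use the expansion $a=\sum_ie_ia_i$, where
$e_i$ is an orthonormal basis of $E_s$, $a_i\in E_{\sigma-\kappa-s}$ and
$\sum_i\Vert a_i\Vert^2=1$.

Consider first the contribution of $Z_0$. For $s<\sigma-\kappa$,
\[
\Vert\alpha_s(Z_0)y_k\psi\Vert^2=\sum_i\Vert Z_0a_ig_k\psi\Vert^2\to0\quad
\mbox{as }k\to\infty,
\]
because $g_k\psi\to0$ weakly and $Z_0$ is compact. The remaining values of $s$
contribute at most $(r+\kappa)\Vert Z_0\Vert\le2\delta$. It remains to
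integrate
\[
\Delta(s)=\Vert\mu\,\alpha_s(I-Q_n)\alpha_{s+h}(\Pi)y_k\psi-
m(s)y_k\Pi\psi\Vert\le2\mu.
\]

1) Let $s<\sigma-\kappa-h$. Then $\alpha_s(I-Q_n)$ commutes with
$\alpha_{\sigma-\kappa}(\LH)$, so $\alpha_s(I-Q_n)a$ belongs to
$E_{\sigma-\kappa}$ and is a multiple of an isometry. Therefore
\[
\Delta(s)\le\mu\Vert\alpha_s(I-Q_n)ag_k\psi\Vert
=\mu\Vert\alpha_s(I-Q_n)a\psi\Vert.
\]
This bound is independent of $k$ and tends to zero as $n\to\infty$.

2) Let $s>\sigma$. Then
\[
\Delta(s)\le\mu\Vert\alpha_s(I-Q_n)y_k\psi\Vert
=\mu\Vert\alpha_{s-\sigma}(I-Q_n)\psi\Vert,
\]
with the same conclusion.

3) Let $\sigma-h<s<\sigma-\kappa$. With $x=s+h-\sigma\in(0,h)$ we have
$\alpha_{s+h}(\Pi)y_k=y_k\alpha_x(\Pi)$. Hence
\[
\Delta(s)\le\mu\Vert(\alpha_x(\Pi)-\Pi)\psi\Vert+
\mu\Vert\alpha_s(Q_n)y_k\alpha_x(\Pi)\psi\Vert.
\]
By (\ref{h}), the integral of the first term is at most $\delta$. To estimate
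the second, note that $a_ig_k\in E_{\sigma-s}$ and $(a_ig_k)^*f_j\in E_x$.
Consequently
\[
\sum_k\Vert f_j^*a_ig_k\Vert^2\,I=\sum_kf_j^*a_ig_kg_k^*a_i^*f_j
=f_j^*a_ia_i^*f_j\le\Vert a_i\Vert^2I.
\]
For any $\varphi\in\cH$ this gives
\[
\sum_k\Vert\alpha_s(Q_n)y_k\varphi\Vert^2=\sum_k\sum_i\sum_{j\le n}
\Vert f_j^*a_ig_k\varphi\Vert^2\le n\Vert\varphi\Vert^2.
\]
So for fixed $n$ the second term tends to zero as $k\to\infty$.

4) The two remaining intervals have total length $2\kappa$ and contribute at
most $4\kappa\mu\le4\delta$. This proves (\ref{claim}).

For every large $n$ we can thus choose $k$ so that the integral in
(\ref{claim}) is less than $8\delta$ for all $\psi\in\Psi$. Put
$b=y_kb_0\in\fB_t$. For $\xi\in F$ let $\psi_0=b_0R\xi$ and
$\psi_1=b_0(I-R)\xi$, so that $\Pi\psi_0=0$ and $\Pi\psi_1=\psi_1$. Apply
(\ref{duh}) with $Z=Z_n$ to
\[
\phi(s)=y_k\big(\psi_0+\gamma(s)\psi_1\big),\qquad
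\gamma(s)=\exp\Big(-\int_s^tm(x)\,dx\Big).
\]
Since $\phi'(s)=m(s)y_k\Pi(\psi_0+\gamma(s)\psi_1)$ and $0<\gamma\le1$, the
right side of (\ref{duh}) is at most $16\delta$. Further, $\phi(t)=b\xi$ and
$\phi(0)=y_k\psi_0+\exp(-M)y_k\psi_1$. Hence
\[
\Vert(c_t^{Z_n})^*b\xi-y_k\psi_0\Vert\le17\delta<\varepsilon.
\]
As $\Vert y_k\psi_0\Vert=\Vert R\xi\Vert$, the lemma is proved. $\square$

\subsection{Return to isometric cocycles}

For $t,R,F,\varepsilon$ as in Lemma \ref{l5}, let
$\mathcal{O}(t,R,F,\varepsilon)$ be the set of $v\in\cZ(\alpha)$ for which some
$b\in\fB_t$ satisfies
\[
\big|\,\Vert v_t^*b\xi\Vert-\Vert R\xi\Vert\,\big|<\varepsilon,\qquad\xi\in F.
\]
This set is open.

\begin{lemma}\label{l6}
The cocycles in $\mathcal{O}(t,R,F,\varepsilon)$ which are full at all times
are dense in $\cZ(\alpha)$.
\end{lemma}

\textit{Proof.} Fix $v\in\cZ(\alpha)$, take $u,J$ from Lemma \ref{l2}, and put
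$\beta=T^u$. The map $(w_s)\mapsto(u_s^*w_s)$ is a homeomorphism of
$\cZ(\alpha)$ onto $\cZ(\beta)$. It preserves fullness. It also preserves
membership in $\mathcal{O}(t,R,F,\varepsilon)$, since the set $\fB_t$ for
$\beta$ is $u_t^*\fB_t$. Replacing $\alpha$ by $\beta$, we may therefore assume
that $J=\alpha_s(J)v_s$ for all $s$.

Let $G$ be a finite set of unit vectors in $\cH$, and let
$\tau,\varepsilon'>0$. Choose $Z_0$ by Lemma \ref{l4} with accuracy
$\varepsilon'$. Apply Lemma \ref{l5} to the projection
$(I\otimes J)R(I\otimes J)^*$ and the set $(I\otimes J)F$, and take $n$ large.
In view of $(C)$, we obtain $Z\ge0$ and $b\in\fB_t$ such that $c=c^Z$ satisfies
(\ref{app}) with $\varepsilon'$ in place of $\varepsilon$, and
\begin{equation}
\big|\,\Vert c_t^*b(I\otimes J)\xi\Vert-\Vert R\xi\Vert\,\big|<\varepsilon,
\qquad\xi\in F. \label{test}
\end{equation}

We now store the absorbed amplitude in an outgoing channel, as in the isometric
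dilation of a contraction semigroup \cite{nf}. Let
\[
\cH'=\cH\oplus L^2(\mathbb{R}_+;\cH)=
\big(\mathbb{C}\oplus L^2(\mathbb{R}_+)\big)\otimes\cH,
\]
and let $\iota:\cH\to\cH'$ be the inclusion of the first summand. Define
$w_s(\xi,f)=(c_s\xi,f_s)$, where
\[
f_s(x)=\begin{cases}\alpha_{s-x}(\sqrt{2Z})\,c_{s-x}\xi,&x<s,\\
f(x-s),&x\ge s.\end{cases}
\]
By (\ref{loss}), $w_s$ is an isometry. The formula shows that $w_s$ and $w_s^*$
are strongly continuous, and that $w_s^*\iota=\iota c_s^*$. The operator
$\alpha_r(w_s)$ is given by the same formula with $\alpha_r$ applied to the
operator coefficients. So the identity (\ref{coc}) for $c$ implies
$\alpha_r(w_s)w_r=w_{r+s}$.

Choose unitaries $\Theta_j:\cH\to\cH'$ which agree with $\iota J$ on the first
$j$ vectors of an orthonormal basis. Then $\Theta_j\to\iota J$ strongly. The
families
\[
v^j_s=\alpha_s(\Theta_j)^*w_s\Theta_j
\]
belong to $\cZ(\alpha)$. As $j\to\infty$ we have, uniformly in $s\le\tau$,
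\begin{align*}
\Vert v_s^j\xi-v_s\xi\Vert&=\Vert w_s\Theta_j\xi-\alpha_s(\Theta_j)v_s\xi\Vert
\to\Vert w_s\iota J\xi-\iota J\xi\Vert,\\
\Vert(v_s^j)^*\xi-v_s^*\xi\Vert&=
\Vert w_s^*\alpha_s(\Theta_j)\xi-\Theta_jv_s^*\xi\Vert
\to\Vert c_s^*\alpha_s(J)\xi-Jv_s^*\xi\Vert.
\end{align*}
For $\xi\in G$, the second limit is less than $\varepsilon'$ by (\ref{app}).
The square of the first equals
$2\,\mathrm{Re}\langle J\xi|J\xi-c_sJ\xi\rangle<2\varepsilon'$. Thus, for a
suitable choice of $G,\tau,\varepsilon'$ and for large $j$, the cocycle $v^j$
lies in any prescribed neighbourhood of $v$.

Moreover, for $\xi\in F$,
\[
\Vert(v_t^j)^*b\xi\Vert=\Vert w_t^*\alpha_t(\Theta_j)b\xi\Vert\to
\Vert c_t^*\alpha_t(J)b\xi\Vert=\Vert c_t^*b(I\otimes J)\xi\Vert.
\]
By (\ref{test}), $v^j\in\mathcal{O}(t,R,F,\varepsilon)$ for large $j$.

It remains to check fullness. Let $\pi$ be the projection onto the orthogonal
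complement of $\alpha_s(\LH)v_s^j\cH$. It commutes with $\alpha_s(\LH)$, and
$\pi v_s^j=0$. Hence
\[
(I\otimes\pi)w_s=\alpha_s(\Theta_j)\pi v_s^j\Theta_j^*=0.
\]
Since $w_s$ acts on $L^2(\mathbb{R}_+;\cH)$ as the right shift, $\pi=0$.
$\square$

\medskip
\textit{Proof of Theorem \ref{t2}.} Suppose that $\alpha$ does not consist of
automorphisms. Consider the sets $\mathcal{O}(1/n,R,F,1/k)$, where $n,k\ge1$,
$R$ runs over a countable strongly dense set of projections, and $F$ runs over
the finite subsets of a countable dense set of vectors. Consider also the open
sets
\[
\big\{v:\ \mathrm{dist}\big(\xi,\ \mathrm{lin}\,\alpha_n(\LH)v_n\cH\big)<1/k\big\},
\]
where $n,k\ge1$ and $\xi$ runs over a countable dense subset of $\cH$. All
these sets are dense by Lemma \ref{l6}. By Baire's theorem their intersection
is a dense $G_\delta$. Every $v$ in it is full at all positive integer times
and satisfies $(U_{1/n})$ for all $n$. Lemma \ref{l2} gives (i), and Lemma
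\ref{l3} gives (ii) and (iii).

If $\alpha$ consists of automorphisms, then by Wigner's theorem
$\alpha_t(X)=U_tXU_t^*$ for a strongly continuous unitary group $U_t$. A
semigroup with the property (i) has the form $T^v$. By (\ref{coc}),
$V_t=U_t^*v_t$ is a strongly continuous semigroup of isometries, and
$T^v_t[X]=V_t^*XV_t$. Take the operators $|\varphi\rangle\langle\psi|$ with
$\varphi,\psi$ in the domain of the generator of $V_t^*$. They span a strongly
dense $*$-algebra, which is contained in $\DL$ by (\ref{dom}). $\square$

\medskip
\textbf{Remark.} Convergence in $\cZ(\alpha)$ implies strong convergence of
$T^v_t[X]$ for each $X$, and trace norm convergence of the orbits of the
preadjoint semigroups, both uniformly on bounded time intervals. By Theorem
\ref{t2}, every unital dynamical semigroup whose minimal dilation does not
consist of automorphisms is a limit, in this sense, of semigroups with free
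domains and with the same dilation up to cocycle conjugacy.

Unlike Theorem \ref{t1}, Theorem \ref{t2} does not assert that the semigroups
are standard, and in general they cannot be. By (\ref{mme}), for a standard
semigroup the maps $X\mapsto T_t[X]-W_t^*XW_t$ are CP. Such a domination is
excluded when the minimal dilation is of type III, that is, has no units, see
\cite{ske} and the references there. For $\alpha$ of type III, Theorem \ref{t2}
therefore yields semigroups which are nonstandard and have free domains at the
same time.

\end{document}
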